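\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,centering]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\curv}{curv}
\newcommand{\g}{\mathfrak g}
\newcommand{\OG}{\Omega G}
\newcommand{\OGhat}{\widehat{\Omega G}}
\newcommand{\Thetahat}{\widehat{\Theta}}
\newcommand{\phihat}{\widehat{\phi}}
\newcommand{\Adhat}{\widehat{\Ad}}
\newcommand{\hg}{\hat\gamma}
\newcommand{\he}{\hat\eta}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

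\begin{document}

\title[Rigid Chern--Simons geometry]{Rigid Chern--Simons geometry: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roberts and Vozzo proved that four explicit differential forms make up a rigid connective structure on their model of the Chern--Simons bundle 2-gerbe, with curvature $-\langle F_A,F_A\rangle$.
We give a short proof of this theorem, for the same forms and the same 2-gerbe multiplication.
The failure of the multiplication to be compatible with the connection is a closed 1-form that vanishes on trivial loops.
It is therefore enough to evaluate it with the path variables held fixed, where it reduces to a cocycle identity.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The aim of this note is to give a short proof of the main theorem of Roberts and Vozzo \cite[Theorem 3.18]{RV}, which describes the geometry of the Chern--Simons bundle 2-gerbe by explicit global formulas.

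Let $G$ be a compact, simple, simply connected Lie group.
A principal $G$-bundle $Q\to X$ determines a bundle 2-gerbe in the sense of \cite{Ste}, called its Chern--Simons bundle 2-gerbe, and a connection $A$ on $Q$ determines a connection on the 2-gerbe \cite{CJMSW}.
For spin bundles, the trivialisations with connection are the geometric string structures of \cite{Wal13}.
To make these accessible to calculation, Roberts and Vozzo build a \emph{rigid} model $CS(Q)$ from the path group $PG$ and the central extension $\OGhat$ of the loop group.
Their theorem says that certain forms $(\nabla,\beta_A,-CS(A),\alpha)$ satisfy the six equations of a rigid connective structure on $CS(Q)$, and identifies the curvature.

The proof in \cite{RV} rests on four long calculations.
Two of them, Lemmas 1.7 and 3.16 of \emph{loc.\ cit.}, concern the curving.
The other two, Lemmas 3.12 and 3.15, establish the hardest of the six equations,
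\[
 M^*\delta_h\nabla=\delta_v\alpha, \tag{$*$}
\]
where $M$ is the 2-gerbe multiplication.
There one first finds how the action $PG\times\OGhat\to\OGhat$ changes the curvature and the connection of $\OGhat$, with both arguments varying and with the help of a fibrewise Stokes theorem.
One then substitutes the answer into $(*)$ and cancels terms.

\medskip

Here these four calculations are replaced by one integration by parts, Lemma~\ref{lem:forms}(b).
Both statements about the curving follow from it.
It also shows that the difference of the two sides of $(*)$ is \emph{closed}, and this is the point of the note.
A closed 1-form on a product $N\times K$, with $K$ connected, is zero if it vanishes on every slice $\{n\}\times K$ and on one slice $N\times\{k_0\}$.
So we may hold the paths fixed and let only the loops vary.
The effect of a fixed path on the connection can be read off from the definition of the action, and $(*)$ becomes the cocycle identity for $\alpha$.
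The two-variable formula of \cite[Lemma 3.12]{RV} is never needed, and comes out at the end as Corollary~\ref{cor:rho}.

From \cite{RV} we take only definitions.
The one input beyond basic Lie theory is the central extension with its connection, in the form given by Murray and Stevenson \cite{MS03}, which is needed to state the theorem.

Several ingredients have precedents.
The three identities of Lemma~\ref{lem:forms} all occur in \cite{RV}, and the first two are in \cite{MS03} in the case of loops.
Our proofs of parts (a) and (c) of that lemma, and the finite-dimensional calculations with the Chern--Simons form \cite{CS74}, are the usual ones and are essentially those of \cite{RV}.
Comparing curvatures and then appealing to connectedness is the method by which \cite[\S3]{MS03} constructs central extensions, and the 1-form attached to a fixed path comes from the construction of the string 2-group in \cite{BSCS}.
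The vanishing principle is elementary and well known.
It is a relative of the fact that a multiplicative form on a source-connected Lie groupoid is determined infinitesimally \cite[Corollary 3.8]{BCO}.

There are two other routes to multiplicative connections on the basic gerbe.
Waldorf \cite[Example 1.5]{Wal10} obtains one from the vanishing of cohomology groups.
That argument produces an unspecified stable isomorphism, so it does not give the equation $(*)$ for the particular $M$ and $\alpha$.
Closer to the present setting, T\'ellez-Dom\'inguez \cite{TD} and Waldorf \cite[\S5]{Wal26} construct a multiplicative connection on the gerbe of a central crossed module equipped with a suitable \emph{adjustment}.
To reach the theorem that way, one needs the general construction, an adjustment on the string crossed module \cite{RSW,LW}, and a comparison of the resulting forms with those of \cite{RV}.
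The proof below uses none of these.

\smallskip
\noindent\textbf{Outline of paper.}\quad
Section~\ref{sec:background} proves three identities on the path group and applies them to the basic gerbe.
Section~\ref{sec:rigid} recalls the definitions of the rigid theory and proves the vanishing principle.
Section~\ref{sec:CS} proves the theorem.
Appendix~\ref{app:xmod} confirms that $CS(Q)$ is well defined, which the statement of the theorem presupposes, and Appendix~\ref{app:table} compares notation with \cite{RV}.

\smallskip
\noindent\textbf{Convention.}\quad
Manifolds are Fr\'echet manifolds, and connections on $U(1)$-bundles are real 1-forms, via $\mathfrak u(1)=i\mathbb R$.
The letters $x$; $g,h$; $p,q,r,s$; $\gamma,\eta$ denote smooth maps from an arbitrary manifold to $Q$; $G$; $PG$; $\OG$ respectively, and $\hg,\he$ denote maps to $\OGhat$ lying over $\gamma,\eta$.
An expression such as $\alpha(pq,r)$ means the \emph{pullback} of the form $\alpha$ along the map $(pq,r)$.
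We call $p$ \emph{fixed} if it is a constant map to $PG$; its value may be any path.
Wedge products are implicit.
Thus, for $\g$-valued 1-forms and an invariant inner product, $\langle a,b\rangle$ is antisymmetric, while $[a,b]$ and $\langle a,[b,c]\rangle$ are totally symmetric.

\section{Background on the basic gerbe}\label{sec:background}

\subsection{Forms on the path group}

Give the Lie algebra $\g$ of $G$ the invariant inner product $\langle-,-\rangle$ for which the coroot of a long root has squared length $2/4\pi$.
Let $PG$ be the group of smooth maps $p\colon[0,2\pi]\to G$ with $p(0)=1$, under pointwise multiplication.
Write $\bar p=p(2\pi)$, and let $\OG$ be the kernel of $p\mapsto\bar p$.
The symbols $\partial$ and $\int$ denote the derivative and the integral in the path variable $\theta\in[0,2\pi]$; both commute with $d$.
Put
\[
 \Theta_p=p^{-1}dp,\qquad \Thetahat_p=dp\,p^{-1},\qquad
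 \phi_p=p^{-1}\partial p,\qquad \phihat_p=\partial p\,p^{-1},
\]
and define $\Theta_g$, $\Thetahat_g$ in the same way.
The Maurer--Cartan equations are $d\Theta=-\frac12[\Theta,\Theta]$ and $d\Thetahat=\frac12[\Thetahat,\Thetahat]$, and the product rule gives
\begin{align}
 \Theta_{pq}&=\Ad_{q^{-1}}\Theta_p+\Theta_q,
 &\phihat_{pq}&=\phihat_p+\Ad_p\phihat_q,\label{eq:product}\\
 \partial\Theta_q&=\Ad_{q^{-1}}d\phihat_q,
 &\partial(\Ad_{q^{-1}}\Theta_p)&=\Ad_{q^{-1}}\big(\partial\Theta_p+[\Theta_p,\phihat_q]\big).\label{eq:partial}
\end{align}
Define forms on $PG$, $PG^2$, $G$ and $G^2$ by
\begin{align*}
 B(p)&=\int\langle\Theta_p,\partial\Theta_p\rangle,
 &\alpha(p,q)&=2\int\langle\Theta_p,\phihat_q\rangle,\\
 \omega(g)&=\tfrac16\langle\Theta_g,[\Theta_g,\Theta_g]\rangle,
 &\kappa(g,h)&=\langle\Theta_g,\Thetahat_h\rangle.
\end{align*}
Clearly $\alpha(p,1)=0$. Since $\Theta$ is left invariant,
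\begin{equation}\label{eq:fixed}
 \alpha(p,q)=0,\quad \alpha(pq,r)=\alpha(q,r),\quad B(pq)=B(q)
 \qquad\text{for fixed }p.
\end{equation}

\begin{lemma}\label{lem:forms}
The following identities hold.
\begin{enumerate}[\upshape(a)]
\item $\alpha(p,q)+\alpha(pq,r)=\alpha(p,qr)+\alpha(q,r)$.
\item $B(p)+B(q)-B(pq)-d\alpha(p,q)=\kappa(\bar p,\bar q)$.
\item $dB(p)=\omega(\bar p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:product}, each side equals $\alpha(p,q)+\alpha(q,r)+2\int\langle\Theta_p,\Ad_q\phihat_r\rangle$.

(b) Write $\Theta_{pq}=a+b$, with $a=\Ad_{q^{-1}}\Theta_p$ and $b=\Theta_q$. Then
\[
 \langle a+b,\partial(a+b)\rangle
 =\langle a,\partial a\rangle+2\langle a,\partial b\rangle+\langle b,\partial b\rangle-\partial\langle a,b\rangle .
\]
By \eqref{eq:partial} and $\langle\Theta_p,[\Theta_p,\phihat_q]\rangle=\langle[\Theta_p,\Theta_p],\phihat_q\rangle=-2\langle d\Theta_p,\phihat_q\rangle$, the first two terms on the right add up to
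\[
 \langle\Theta_p,\partial\Theta_p\rangle-2\langle d\Theta_p,\phihat_q\rangle+2\langle\Theta_p,d\phihat_q\rangle
 =\langle\Theta_p,\partial\Theta_p\rangle-2\,d\langle\Theta_p,\phihat_q\rangle .
\]
Now integrate over $\theta$. The form $\langle a,b\rangle=\langle\Theta_p,\Thetahat_q\rangle$ is zero at $\theta=0$ and equals $\kappa(\bar p,\bar q)$ at $\theta=2\pi$.

(c) With $\Theta=\Theta_p$, integrate over $\theta$ the identity
\[
 d\langle\Theta,\partial\Theta\rangle
 =-\tfrac12\langle[\Theta,\Theta],\partial\Theta\rangle+\langle\Theta,[\Theta,\partial\Theta]\rangle
 =\tfrac16\,\partial\langle\Theta,[\Theta,\Theta]\rangle.\qedhere
\]
\end{proof}

\subsection{The central extension and the action of paths}

We use the level one central extension $U(1)\to\OGhat\to\OG$ and its connection $\mu$, as constructed in \cite[\S\S3--4]{MS03}.
It is built from the restrictions of $B$ and $\alpha$ to loops, so as to satisfy
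\begin{equation}\label{eq:mu}
 d\mu(\hg)=B(\gamma),\qquad \mu(\hg\he)=\mu(\hg)+\mu(\he)-\alpha(\gamma,\eta).
\end{equation}
The construction presents $\OGhat$ as a quotient of $P\OG\times U(1)$, where $P\OG$ consists of the smooth paths $f\colon[0,2\pi]\to\OG$ starting at $1$.
The class of $(f,z)$ is $[f,z]=\hat f(2\pi)z$, where $\hat f$ is the $\mu$-horizontal lift of $f$ starting at $1$.
As $G$ is simply connected, $\OG$ and $\OGhat$ are connected.

\begin{definition}\label{def:action}
Following \cite[Proposition 3.1]{BSCS}, with the sign as corrected in \cite[Definition 3.1]{RV}, conjugation by $PG$ is lifted to $\OGhat$ by
\[
 \Adhat_p[f,z]=\Big[pfp^{-1},\ z\exp\Big(2i\int_0^{2\pi}\!\!\int_0^{2\pi}\langle f(t)^{-1}\partial_tf(t),\phi_p\rangle\,\mathrm d\theta\,\mathrm dt\Big)\Big].
\]
\end{definition}

It is convenient to write $\gamma^q=q^{-1}\gamma q$ and $\hg^q=\Adhat_{q^{-1}}\hg$.
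Since $\phi_{q^{-1}}=-\phihat_q$, the definition reads
\begin{equation}\label{eq:action}
 [f,z]^q=\Big[f^q,\ z\exp\Big(-i\int_f\alpha(-,q)\Big)\Big],
\end{equation}
where the exponent is the line integral along $f$ of a 1-form on $\OG$.
In particular $1^q=1$.

\begin{lemma}\label{lem:fixedpath}
For fixed $q$ we have $\mu(\hg^q)=\mu(\hg)-\alpha(\gamma,q)$.
\end{lemma}

\begin{proof}
Both sides are connections on $\OGhat$, and every tangent vector to $\OG$ is a velocity of some $f\in P\OG$.
So it suffices to compare them along the horizontal lifts $\hat f$.
Applied to the initial segments of $f$, formula \eqref{eq:action} says that $\hat f(t)^q$ is the horizontal path $\widehat{f^q}(t)$ multiplied by $\exp\big(-i\int_{f|_{[0,t]}}\alpha(-,q)\big)$.
Hence both sides pull back to $-\alpha(f,q)$.
\end{proof}

\subsection{Connection and curving}

The \emph{basic gerbe} is the lifting bundle gerbe \cite{Mur} of $PG\to G$.
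Identify $PG\times\OG$ with $PG^{[2]}$ by $(p,\gamma)\mapsto(p,p\gamma)$.
The $U(1)$-bundle of the gerbe is then $PG\times\OGhat$, and its multiplication sends $(p,\hg)\otimes(p\gamma,\he)$ to $(p,\hg\he)$.
As in \cite[\S1.2]{RV}, give this bundle the connection
\begin{equation}\label{eq:nabla}
 \nabla(p,\hg)=\mu(\hg)-\alpha(p,\gamma).
\end{equation}

\begin{lemma}\label{lem:basic}
The form $\nabla$ is a bundle gerbe connection with curving $B$. That is,
\[
 \nabla(p,\hg)+\nabla(p\gamma,\he)=\nabla(p,\hg\he),\qquad d\nabla(p,\hg)=B(p\gamma)-B(p).
\]
\end{lemma}

\begin{proof}
Substitute \eqref{eq:mu}.
The first equation becomes Lemma~\ref{lem:forms}(a) for $(p,\gamma,\eta)$.
The second becomes Lemma~\ref{lem:forms}(b) for $(p,\gamma)$, because $\kappa(\bar p,1)=0$.
\end{proof}

\section{Rigid models}\label{sec:rigid}

\subsection{Rigid bundle 2-gerbes and connective structures}

Let $Y\to X$ be a surjective submersion.
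Let $Z_\bullet$ be a semisimplicial manifold, given in degrees at most $3$, with a semisimplicial map $\pi\colon Z_\bullet\to Y^{[\bullet+1]}$ that is a surjective submersion in each degree.
Write $Z_n^{[k]}$ for the fibre powers of $Z_n$ over $Y^{[n+1]}$.
Alternating sums of pullbacks of forms, or alternating tensor products of bundles and sections, define operators $\delta_h$, which raises $n$, and $\delta_v$, which raises $k$.
We also write $\delta_h$ for the corresponding operator on $Y^{[\bullet+1]}$.

\begin{definition}[{\cite[Definition 2.4]{RV}}]\label{def:rigid}
A \emph{rigid bundle 2-gerbe} on $X$ consists of such $Y$ and $Z_\bullet$, a bundle gerbe $E\to Z_1^{[2]}$ on $Y^{[2]}$ with multiplication $m\in\Gamma(\delta_vE)$, and a section $M\in\Gamma(\delta_hE)$ with $\delta_vM=\delta_hm$ and $\delta_hM=1$.
\end{definition}

\begin{definition}[{\cite[Definition 2.17]{RV}}]\label{def:conn}
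A \emph{rigid connective structure} consists of a connection $\nabla$ on $E$ and forms $\beta\in\Omega^2(Z_1)$, $\lambda\in\Omega^3(Y)$, $\alpha\in\Omega^1(Z_2)$ such that
\begin{align*}
 &(1)\ \ m^*\delta_v\nabla=0, &&(2)\ \ \delta_v\beta=\curv(\nabla), &&(3)\ \ \pi^*\delta_h\lambda=d\beta,\\
 &(4)\ \ M^*\delta_h\nabla=\delta_v\alpha, &&(5)\ \ \delta_h\beta=d\alpha, &&(6)\ \ \delta_h\alpha=0.
\end{align*}
Its \emph{4-curvature} $\curv(\nabla,\beta,\lambda)$ is the form on $X$ whose pullback to $Y$ is $d\lambda$.
\end{definition}

\subsection{A vanishing principle}

Conditions (2) and (5) imply that both sides of (4) have exterior derivative $\delta_h\delta_v\beta$.
Their difference is thus closed, and the next lemma applies to it.

\begin{lemma}\label{lem:vanishing}
Let $D$ be a closed 1-form on $N\times K$, where $K$ is connected.
If $D$ pulls back to zero on $\{n\}\times K$ for all $n\in N$, and on $N\times\{k_0\}$ for some $k_0\in K$, then $D=0$.
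\end{lemma}

\begin{proof}
By assumption $D$ vanishes on all vectors $(0,w)$.
For constant vector fields $(v,0)$ and $(0,w)$ in a product chart, $dD=0$ therefore gives
\[
 (0,w)\cdot D(v,0)=(v,0)\cdot D(0,w)=0.
\]
So for each $v\in T_nN$ the function $k\mapsto D_{(n,k)}(v,0)$ is constant on $K$, and it is zero at $k_0$.
\end{proof}

\section{The Chern--Simons bundle 2-gerbe}\label{sec:CS}

\subsection{The rigid model}

Let $Q\to X$ be a principal $G$-bundle, and identify $Q^{[n+1]}$ with $Q\times G^n$ in the usual way.

\begin{definition}[{\cite[Definition 3.4]{RV}}]\label{def:CS}
The rigid bundle 2-gerbe $CS(Q)$ has $Y=Q$ and $Z_n=Q\times PG^n$, the nerve of the action $x\cdot p=x\bar p$, with $\pi$ given by taking endpoints.
For example, the faces $d_0,d_1,d_2$ send $(x,p,q)$ to $(x\bar p,q)$, $(x,pq)$, $(x,p)$.
The bundle gerbe $E=Q\times PG\times\OGhat$ is the pullback of the basic gerbe along $Q\times G\to G$.
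At the point $\big((x,p,q),(x,p\gamma,q\eta)\big)$ of $Z_2^{[2]}$, the section $M$ has the value
\begin{equation}\label{eq:M}
 (x\bar p,q,\he)\otimes(x,pq,\hg^q\he)^*\otimes(x,p,\hg),
\end{equation}
for any lifts $\hg$ and $\he$.
\end{definition}

Thus $M$ encodes the product $(p,\hg)(q,\he)=(pq,\hg^q\he)$ of $PG\ltimes\OGhat$.
Note that $pq\cdot\gamma^q\eta=p\gamma\cdot q\eta$.

\subsection{The connective structure}

Let $A$ be a connection on $Q$, with curvature $F_A=dA+\frac12[A,A]$.
Abbreviating $A(x)$ to $A$ and $F_A(x)$ to $F_A$, we have
\begin{equation}\label{eq:gauge}
 A(xg)=\Ad_{g^{-1}}(A+\Thetahat_g),\qquad F_A(xg)=\Ad_{g^{-1}}F_A.
\end{equation}

\begin{definition}[{\cite[Definition 3.13]{RV}}]\label{def:CSconn}
Pull back $\nabla$ from \eqref{eq:nabla} to $E$, and $\alpha$ from $PG^2$ to $Z_2$.
Take $\beta=\beta_A$ and $\lambda=-CS(A)$, where
\[
 \beta_A(x,p)=B(p)-\langle A,\Thetahat_{\bar p}\rangle,\qquad
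 CS(A)=\langle A,F_A\rangle-\tfrac16\langle A,[A,A]\rangle.
\]
\end{definition}

We begin with the five conditions that do not involve $M$.

\begin{proposition}\label{prop:five}
These forms satisfy conditions {\upshape(1)}, {\upshape(2)}, {\upshape(3)}, {\upshape(5)} and {\upshape(6)} of Definition~\ref{def:conn}.
\end{proposition}

\begin{proof}
Conditions (1) and (2) are Lemma~\ref{lem:basic}, since $\beta_A-B$ is pulled back from $Q\times G$.
Condition (6) is Lemma~\ref{lem:forms}(a).

By \eqref{eq:gauge} and $\Thetahat_{gh}=\Thetahat_g+\Ad_g\Thetahat_h$,
\[
 \langle A(xg),\Thetahat_h\rangle-\langle A,\Thetahat_{gh}\rangle+\langle A,\Thetahat_g\rangle=\kappa(g,h).
\]
So $\delta_h\beta_A=B(q)-B(pq)+B(p)-\kappa(\bar p,\bar q)$, and (5) is Lemma~\ref{lem:forms}(b).

Finally put $u=\Thetahat_g$, so that $du=\frac12[u,u]$. By \eqref{eq:gauge},
\begin{align*}
 (\delta_hCS(A))(x,g)
 &=\langle u,F_A\rangle-\tfrac12\langle u,[A,A]\rangle-\tfrac12\langle A,[u,u]\rangle-\omega(g)\\
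 &=\langle dA,u\rangle-\langle A,du\rangle-\omega(g)=d\langle A,u\rangle-\omega(g).
\end{align*}
For $g=\bar p$ this is $-d\beta_A(x,p)$ by Lemma~\ref{lem:forms}(c), which proves (3).
\end{proof}

\begin{proposition}\label{prop:four}
Condition {\upshape(4)} holds: $M^*\delta_h\nabla=\delta_v\alpha$.
\end{proposition}

\begin{proof}
Pull back $M^*\delta_h\nabla-\delta_v\alpha$ along the surjective submersion $Q\times PG^2\times\OGhat{}^2\to Z_2^{[2]}$.
By \eqref{eq:M} the result is
\begin{equation}\label{eq:D}
 D=\nabla(p,\hg)+\nabla(q,\he)-\nabla(pq,\hg^q\he)-\alpha(p\gamma,q\eta)+\alpha(p,q).
\end{equation}
This does not involve $Q$. We show that $D=0$ by Lemma~\ref{lem:vanishing}, with $N=PG^2$ and $K=\OGhat{}^2$.

\emph{$D$ is closed.} By Lemma~\ref{lem:basic},
\begin{align*}
 dD={}&\big(B(p\gamma)+B(q\eta)-B(p\gamma q\eta)-d\alpha(p\gamma,q\eta)\big)\\
 &-\big(B(p)+B(q)-B(pq)-d\alpha(p,q)\big),
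\end{align*}
and by Lemma~\ref{lem:forms}(b) each bracket equals $\kappa(\bar p,\bar q)$.

\emph{$D$ vanishes on the slice $\hg=\he=1$.}
As $1^q=1$ and $\nabla(r,1)=0$ for all $r$, the first three terms of \eqref{eq:D} are zero. The last two cancel.

\emph{$D$ vanishes for fixed $p$ and $q$.}
Using \eqref{eq:fixed} throughout,
\begin{align*}
 D&=\mu(\hg)+\mu(\he)-\mu(\hg^q\he)-\alpha(\gamma,q\eta)\\
 &=\mu(\hg)-\mu(\hg^q)+\alpha(\gamma q,\eta)-\alpha(\gamma,q\eta)&&\text{by \eqref{eq:mu}}\\
 &=\alpha(\gamma,q)+\alpha(\gamma q,\eta)-\alpha(\gamma,q\eta)&&\text{by Lemma~\ref{lem:fixedpath}}\\
 &=\alpha(q,\eta)=0&&\text{by Lemma~\ref{lem:forms}(a).}\qedhere
\end{align*}
\end{proof}

We can now state the theorem.
For $G=\Spin(n)$, let $p_1(Q,A)=-\tr(F_A^2)/8\pi^2$ be the first Pontryagin form, with the trace taken in the vector representation.

\begin{theorem}[{Roberts--Vozzo \cite[Theorem 3.18]{RV}}]\label{thm:main}
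Let $G$ be a compact, simple, simply connected Lie group and $Q\to X$ a principal $G$-bundle with connection $A$.
Then $(\nabla,\beta_A,-CS(A),\alpha)$ is a rigid connective structure on $CS(Q)$, and
\[
 \curv(\nabla,\beta_A,-CS(A))=-\langle F_A,F_A\rangle.
\]
If $G=\Spin(n)$ with $n\geq5$, then $\curv(\nabla,\beta_A,-CS(A))/2\pi=-\frac12p_1(Q,A)$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:five} and~\ref{prop:four} give the six conditions.
We have $CS(A)=\langle A,dA\rangle+\frac13\langle A,[A,A]\rangle$, and $\langle[A,A],[A,A]\rangle=0$ by the Jacobi identity, so
\[
 d\,CS(A)=\langle dA,dA\rangle+\langle dA,[A,A]\rangle=\langle F_A,F_A\rangle.
\]
For $n\geq5$ the algebra $\mathfrak{so}(n)$ is simple.
The coroot of the long root $e_1-e_2$ is $H=\operatorname{diag}(J,-J,0,\dots,0)$ with $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and $\tr(H^2)=-4$.
Hence $\langle U,V\rangle=-\tr(UV)/8\pi$, and
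$-\langle F_A,F_A\rangle/2\pi=\tr(F_A^2)/16\pi^2=-\frac12p_1(Q,A)$.
\end{proof}

The formula from which \cite{RV} derives condition (4) is now a consequence of that condition.

\begin{corollary}[{\cite[Lemma 3.12]{RV}}]\label{cor:rho}
On $PG\times\OGhat$, with both arguments varying,
\[
 \mu(\Adhat_p\hg)-\mu(\hg)
 =2\int\Big(\langle\Theta_p,\Ad_\gamma\phi_p-\phi_p-\phihat_\gamma\rangle+\langle\Theta_\gamma,\phi_p\rangle\Big).
\]
\end{corollary}

\begin{proof}
Put $q=p^{-1}$ and $\he=1$ in \eqref{eq:D}.
As $D=0$, the left side equals $\alpha(p,p^{-1})-\alpha(p\gamma,p^{-1})-\alpha(p,\gamma)$.
Expand this using \eqref{eq:product} and $\phihat_{p^{-1}}=-\phi_p$.
\end{proof}

\begin{remark}
Roberts and Vozzo also compare $CS(Q)$ with the weak bundle 2-gerbe of \cite{CJMSW}; see \cite[Theorem 3.7, Corollary 3.20]{RV}.
That comparison is a separate, categorical argument, which we neither use nor reprove.
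It applies unchanged, since the data in Theorem~\ref{thm:main} are exactly theirs.
\end{remark}

\appendix

\section{The crossed module and the 2-gerbe axioms}\label{app:xmod}

That Definition~\ref{def:action} gives a crossed module is due to \cite{BSCS}, and that Definition~\ref{def:CS} gives a rigid bundle 2-gerbe is \cite[Proposition 3.6]{RV}.
Because the sign in Definition~\ref{def:action} differs from the one first published \cite[Remark 3.2]{RV}, we include a direct check of both facts.
It uses only \eqref{eq:fixed}, Lemma~\ref{lem:forms} and the description of $\OGhat$.

\begin{lemma}\label{lem:xmod}
Formula \eqref{eq:action} defines a smooth map $\OGhat\times PG\to\OGhat$, and
\[
 (\hg^p)^q=\hg^{pq},\qquad (\he\hg)^q=\he^q\hg^q,\qquad \hg^\eta=\he^{-1}\hg\he .
\]
\end{lemma}

\begin{proof}
In this proof everything except $\hg$ and $\gamma$ is fixed.
For $r,s\in PG$ with $rs\in\OG$, say that a smooth $U(1)$-equivariant map $T\colon\OGhat\to\OGhat$ has \emph{type} $(r,s)$ if it covers $\gamma\mapsto r\gamma s$ and
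\[
 \mu(T\hg)=\mu(\hg)-\alpha(\gamma,s).
\]
Two maps of the same type differ by a $U(1)$-valued function with zero derivative, so they are equal if they agree at $1$.
If $T$ and $T'$ have types $(r,s)$ and $(r',s')$, then $T'T$ has type $(r'r,ss')$, because $\alpha(\gamma,s)+\alpha(r\gamma s,s')=\alpha(\gamma,ss')$ by \eqref{eq:fixed} and Lemma~\ref{lem:forms}(a).
By \eqref{eq:mu}, left and right multiplication by $\he$ have types $(\eta,1)$ and $(1,\eta)$.

By \eqref{eq:fixed} and Lemma~\ref{lem:forms}(b), $B(\gamma^q)=B(\gamma q)=B(\gamma)-d\alpha(\gamma,q)$.
So $(\OGhat,\mu-\alpha(-,q))$ has the same curvature as the pullback of $(\OGhat,\mu)$ along $\gamma\mapsto\gamma^q$.
Since $\pi_1(\OG)=\pi_2(G)=0$, these bundles with connection are isomorphic.
Hence there is a map $T$ of type $(q^{-1},q)$, which we normalise by $T1=1$.
The path $T\hat f$ lifts $f^q$, starts at $1$, and pulls $\mu$ back to $-\alpha(f,q)$.
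Therefore $T[f,z]$ is the right side of \eqref{eq:action}, which is thus well defined.
It is jointly smooth in $[f,z]$ and $q$, because $P\OG\times U(1)\to\OGhat$ is smooth and has smooth local sections.

In each of the three identities, the two sides are now maps of $\hg$ that have the same type and agree at $\hg=1$.
\end{proof}

\begin{proposition}
The section \eqref{eq:M} satisfies $\delta_hM=1$ and $\delta_vM=\delta_hm$.
\end{proposition}

\begin{proof}
Written out in $\OGhat$, the two conditions are
\[
 (\hg^q\he)^r\hat\zeta=\hg^{qr}(\he^r\hat\zeta),\qquad
 (\hg_1\hg_2)^q\,\he_1\he_2=(\hg_1^{\,q}\he_1)(\hg_2^{\,q\eta_1}\he_2).
\]
Both follow from Lemma~\ref{lem:xmod}, the second because $\hg_2^{\,q\eta_1}=\he_1^{-1}\hg_2^{\,q}\he_1$.
\end{proof}

\section{Table of differential forms}\label{app:table}

The symbols $\mu,\nabla,B,\alpha,\omega,\kappa,\beta_A$ have the same meaning here as in \cite{RV}.
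The other four forms used there are expressed through $B$ and $\alpha$ as follows.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
Form in \cite{RV} & Defined on & Expression here\\ \hline
$R$ & $\OG$ & $B(\gamma)$\\
$\nu$ & $\OG\times\OG$ & $\alpha(\gamma,\eta)$\\
$\epsilon$ & $PG\times\OG$ & $\alpha(p,\gamma)$\\
$\rho$ & $PG\times\OG$ & $\alpha(p,p^{-1})-\alpha(p\gamma,p^{-1})-\alpha(p,\gamma)$\\ \hline
\end{tabular}
\end{center}

\end{document}
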